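\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\GG}{\mathcal G}
\newcommand{\dm}{\,d\mu}

\begin{document}

\title[The porous medium equation: a heat semigroup approach]{The porous medium equation on manifolds with nonnegative Ricci curvature:\\ a heat semigroup approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Porous medium equation, smoothing estimates, heat semigroup, Ricci curvature, weak dual solutions}
\subjclass[2020]{35K55, 35K65, 58J35}

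\begin{abstract}
We give a short proof of the existence theorem and of the smoothing estimates of Grillo, Monticelli and Punzo for the porous medium equation on manifolds with nonnegative Ricci curvature. All the estimates follow from one elementary inequality, which compares a solution with its regularization by the heat semigroup. For $L^1$ data the resulting bound is optimal on every manifold in the class. We also prove that weak dual solutions are unique, so that the estimates hold for all of them.
\end{abstract}
\maketitle

\section{Introduction, preliminaries and statements of the main results}

We study nonnegative solutions of the porous medium equation
\begin{equation}\label{pme}
\begin{cases}
\partial_t u-\Delta(u^m)=0 & \text{in } M\times(0,\infty),\\
u=u_0 & \text{in } M\times\{0\},
\end{cases}
\end{equation}
where $m>1$ and $M$ is a Riemannian manifold. In $\mathbb R^n$, integrable data produce solutions that are bounded at positive times, with a sharp power rate of decay; see \cite{V}. When $\Ric\ge0$, the decay of the heat kernel is governed by the volume of balls \cite{LY}, and one expects the same of \eqref{pme}.

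Grillo, Monticelli and Punzo \cite{GMP} proved estimates of this kind, together with existence and smoothing for a larger class of data, weighted by the Green function $G$. They use the Green function method of Bonforte and V\'azquez \cite{BV}, further developed in \cite{BBGM,BE}. Their proof estimates $G$ and its integrals over balls, and compares potentials of test functions with $G$ from both sides. It then approximates Dirac masses to bound $u^m$ pointwise by a Green potential, and splits this potential into a near and a far part. The same scheme is followed in \cite{CGM}, which covers the fractional equation and obtains existence and local estimates under weaker assumptions. For bounded data, long time bounds have also been derived from a nonlinear mean value inequality \cite{GSS}.

We replace these steps by one computation with the heat semigroup $P_s$. Fix $t>0$ and let $L=\|u(t)\|_\infty$. The B\'enilan--Crandall inequality \cite{BC} says that $-\Delta u^m=-\partial_tu\le L/((m-1)t)$. Hence, for every $s>0$,
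\begin{equation}\label{idea}
u^m=P_su^m+\int_0^sP_\sigma(-\Delta u^m)\,d\sigma\le L^{m-1}\|P_su\|_\infty+\frac{sL}{(m-1)t}.
\end{equation}
Therefore either $L\le2\|P_su\|_\infty$ or $L^{m-1}\le 2s/((m-1)t)$. Each of the four smoothing estimates in \cite{GMP} corresponds to a choice of $s$.

The closest antecedent of \eqref{idea} is due to Bonforte and Endal \cite{BE}. Working in $\mathbb R^n$, they combine the B\'enilan--Crandall inequality with the resolvent $(I-\Delta)^{-1}$, or its nonlocal analogues, and absorb the factor $L^{m-1}$ to get $L\le C(t^{-1/(m-1)}+\|u_0\|_1)$. Using $P_s$ with $s$ free lets a heat kernel bound enter directly, at the right scale. The splitting $\varphi=P_s\varphi+(\varphi-P_s\varphi)$ is itself a standard tool for Sobolev inequalities; see \cite{VSC}.

We obtain the following.
\begin{itemize}
\item A proof of the three main theorems of \cite{GMP}, using none of the results of that paper. From the literature it takes the Li--Yau estimates and the general $L^1$ theory of mild solutions, which \cite{GMP} also needs.
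\item Uniqueness of weak dual solutions. The estimates of \cite{GMP} are stated for an arbitrary such solution, whereas the argument there treats monotone limits of mild solutions. In \cite{BBGM,CGM} uniqueness is established within that subclass. We show that there are no other solutions, which yields the estimates exactly as stated.
\item A long time bound for $L^1$ data that is optimal on each manifold considered, and can improve that of \cite{GMP} by a logarithmic factor.
\end{itemize}

\subsection{Assumptions}
Throughout, $M$ is a complete, connected, noncompact $n$-dimensional manifold with $\Ric\ge0$ and Riemannian measure $\mu$. We write $\|\cdot\|_p$ for the norm of $L^p(M)$, and set
\[
F(R):=\inf_{x\in M}\Vol(B_R(x)).
\]
We make the same assumptions as \cite{GMP}. The first is
\begin{equation}\label{A1}
\alpha:=F(1)>0.
\end{equation}
The second is that, for some $\gamma>0$, $R_0\ge1$ and some nondecreasing $C^1$ function $f:[R_0,\infty)\to(0,\infty)$,
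\begin{equation}\label{A2}
\frac{Rf(R)}{\Vol(B_R(x))}\le\gamma\,\frac{rf(r)}{\Vol(B_r(x))}\quad(x\in M,\ R\ge r\ge R_0),
\qquad \int_{R_0}^\infty\frac{dr}{f(r)}<\infty .
\end{equation}
As we check in Section \ref{geom}, the minimal Green function $G$ is then finite off the diagonal. We put $\GG\varphi(x):=\int_MG(x,y)\varphi(y)\dm(y)$. The letters $C,c$ denote positive constants that may change from line to line.

\subsection{The space $L^1_G(M)$ and weak dual solutions}
For $x\in M$ let
\[
\|\varphi\|_{L^1_{x,G}}:=\int_{B_1(x)}|\varphi|\dm+\int_{M\setminus B_1(x)}|\varphi|\,G(x,\cdot)\dm,
\qquad
\|\varphi\|_{L^1_G}:=\sup_{x\in M}\|\varphi\|_{L^1_{x,G}},
\]
and let $L^1_{x,G}(M)$ and $L^1_G(M)$ be the corresponding spaces. We fix $o\in M$ and set
\[
\rho_x:=\min\{1,G(x,\cdot)\},\qquad \rho:=\rho_o,\qquad X:=L^1(M,\rho\dm).
\]
Clearly $\int_M|\varphi|\rho_x\dm\le\|\varphi\|_{L^1_{x,G}}$, and $X$ contains both $L^1(M)$ and $L^1_G(M)$.

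\begin{definition}\label{def}
Let $0\le u_0\in X$. A measurable $u\ge0$ is a \emph{weak dual solution} (WDS) of \eqref{pme} if $u(0)=u_0$ and, for all $T>0$,
\begin{itemize}
\item $u\in C([0,T];L^1_{x,G}(M))$ for all $x\in M$, and $u^m\in L^1((0,T);L^1_{\rm loc}(M))$;
\item $\int_0^T\int_M(\partial_t\phi\,\GG u-u^m\phi)\dm\,dt=0$ for all $\phi\in C^1_c((0,T);L^\infty_c(M))$.
\end{itemize}
\end{definition}

This is the definition of \cite{GMP}. As in \cite{BBGM,CGM}, test functions have compact support in space, so that the integrals converge.

\subsection{Main results}

\begin{theorem}[Existence and uniqueness]\label{exist}
For every nonnegative $u_0\in X$, and in particular for every nonnegative $u_0\in L^1_G(M)$, problem \eqref{pme} has exactly one WDS.
\end{theorem}

For $R\ge R_0$ define
\[
h(R):=R^2+Rf(R)\int_R^\infty\frac{dr}{f(r)},\qquad \theta(R):=F(R)\,h(R)^{\frac1{m-1}},\qquad K:=\theta(R_0)^{m-1}.
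\]

\begin{theorem}[Smoothing for $L^1$ data]\label{L1}
Let $u$ be a WDS with $u_0\in L^1(M)$ and $A:=\|u_0\|_1>0$. Then, with $C=C(n,m)$,
\begin{equation}\label{master}
\|u(t)\|_\infty\le C\max\Big\{\frac{A}{F(R)},\Big(\frac{R^2}t\Big)^{\frac1{m-1}}\Big\}\qquad\text{for all } t,R>0 .
\end{equation}
In particular, with $C$ independent of $u_0$ and $t$,
\begin{align}
\|u(t)\|_\infty&\le C\,t^{-\frac1{m-1}}\,h\big(\theta^{-1}(t^{\frac1{m-1}}A)\big)^{\frac1{m-1}}&&\text{if } tA^{m-1}\ge K,\label{long}\\
\|u(t)\|_\infty&\le C\,t^{-\frac n{n(m-1)+2}}A^{\frac2{n(m-1)+2}}&&\text{if } 0<tA^{m-1}\le K.\label{short}
\end{align}
\end{theorem}

\begin{theorem}[Smoothing for $L^1_G$ data]\label{L1G}
Let $u$ be a WDS with $u_0\in L^1_G(M)$ and $N:=\|u_0\|_{L^1_G}>0$. Then, with $C$ independent of $u_0$ and $t$,
\begin{align}
\|u(t)\|_\infty&\le C\,t^{-\frac1m}N^{\frac1m}&&\text{if } tN^{m-1}\ge1,\label{longG}\\
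\|u(t)\|_\infty&\le C\,t^{-\frac n{n(m-1)+2}}N^{\frac2{n(m-1)+2}}&&\text{if } 0<tN^{m-1}\le1.\label{shortG}
\end{align}
\end{theorem}

Existence for data in $L^1_G(M)$ and the estimates \eqref{long}--\eqref{shortG} are the main theorems of \cite{GMP}. Existence for data in $X$ is due to \cite{CGM}.

\subsection{Organization of the paper}
Section \ref{geom} collects the linear estimates, and Section \ref{basic} makes \eqref{idea} rigorous. In Section \ref{proofs} we construct a WDS and prove the smoothing estimates for it. These three sections replace the proof in \cite{GMP}. Section \ref{uniq} adds uniqueness, and Section \ref{opt} discusses optimality.

\section{Geometric setting}\label{geom}

Let $p_s(x,y)$ be the heat kernel of $M$, so that $G=\int_0^\infty p_s\,ds$ and $\GG=\int_0^\infty P_s\,ds$; see \cite{Gri} for background. Li and Yau \cite{LY} proved that, when $\Ric\ge0$,
\begin{equation}\label{LY}
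p_s(x,y)\le\frac{C(n)}{\Vol(B_{\sqrt s}(x))}\le\frac{C(n)}{F(\sqrt s)},
\qquad s\mapsto s^{n/2}p_s(x,y)\ \text{ is nondecreasing}.
\end{equation}
The second statement is their inequality $\partial_s\log p_s\ge-n/(2s)$.

By the Bishop--Gromov theorem, $F(R)/R^n$ is nonincreasing. Since $F$ is nondecreasing, it is continuous, and $F(R)\ge\alpha R^n$ for $R\le1$. Taking $r=R_0$ in \eqref{A2} gives $F(R)\ge cRf(R)$ for $R\ge R_0$. Hence $F(R)\to\infty$ as $R\to\infty$, and
\begin{equation}\label{tail}
\int_1^\infty p_s(x,y)\,ds\le C\int_1^\infty\frac{R\,dR}{F(R)}\le C\qquad\text{for all }x,y\in M.
\end{equation}
In particular $M$ is nonparabolic. Also $h'(R)\ge R$, so $\theta$ is an increasing bijection of $[R_0,\infty)$ onto $[\theta(R_0),\infty)$.

\begin{lemma}\label{weight}
Let $\kappa(s):=s^{-n/2}$ for $s\le1$ and $\kappa(s):=s^{-1}$ for $s\ge1$.
\begin{itemize}
\item[(i)] $P_s\rho_x\le\rho_x$ and $p_s(x,\cdot)\le C\kappa(s)\rho_x$, with $C$ independent of $x\in M$ and $s>0$.
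\item[(ii)] For each $x$, the norm of $L^1_{x,G}(M)$ is equivalent to that of $X$. If $0\le\varphi\in L^\infty_c(M)$, then $\GG\varphi\le C_\varphi\,\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first claim holds because $P_s1\le1$ and $P_sG(x,\cdot)\le G(x,\cdot)$. For $s\ge1$, \eqref{LY} and \eqref{tail} give
\[
s\,p_s(x,\cdot)\le2^{n/2}\int_s^{2s}p_\sigma(x,\cdot)\,d\sigma\le C\min\{1,G(x,\cdot)\}.
\]
For $s\le1$ use $p_s\le s^{-n/2}p_1$.

(ii) Choose $r$ such that $B_r(o)$ contains $B_1(x)$ and the support of $\varphi$. For $y\notin B_{2r}(o)$, the function $G(\cdot,y)$ is positive and harmonic in $B_{2r}(o)$, and $G(o,y)$ is bounded in $y$ by the maximum principle. The local Harnack inequality thus gives $G(\cdot,y)\asymp G(o,y)\asymp\rho(y)$ on $B_r(o)$, uniformly in such $y$. This proves the required comparisons outside $B_{2r}(o)$. Inside, the two weights lie between positive constants, and $\GG\varphi\le\|\varphi\|_\infty+C\|\varphi\|_1$ by \eqref{tail}.
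\end{proof}

By (ii) and the symmetry of $G$, the map $\GG:X\to L^1_{\rm loc}(M)$ is continuous. Definition \ref{def} therefore says exactly that $0\le u\in C([0,\infty);X)$ and
\begin{equation}\label{dual}
\GG u(t)+\int_0^tu^m(r)\,dr=\GG u_0\qquad\text{a.e.\ in $M$, for every } t\ge0 .
\end{equation}
Indeed, product test functions give \eqref{dual}, and the converse is an integration by parts in time.

\section{Basic estimates for approximating solutions}\label{basic}

In this section $\Delta$ is the generator of $P_s$ in $L^1(M)$. It is a closed operator, with domain $D(\Delta)$. We recall the classical construction of mild solutions \cite{BS,CL,CP}, which applies to the generator of any sub-Markovian semigroup in $L^1$ and involves no geometry.

Let $0\le u_0\in L^1(M)\cap L^\infty(M)$ and $\delta>0$. The implicit scheme
\[
u_j-\delta\Delta(u_j^m)=u_{j-1},\qquad u_j^m\in D(\Delta),\qquad j\ge1,
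\]
has a unique nonnegative solution in $L^1(M)\cap L^\infty(M)$. It preserves the order of the data and does not increase the $L^1$ and $L^\infty$ norms. As $\delta\to0$, the associated step functions converge in $L^1(M)$, locally uniformly in time, to the \emph{mild solution} $u\in C([0,\infty);L^1(M))$, which inherits these properties. Moreover, by \cite{BC},
\begin{equation}\label{BC}
t\mapsto t^{\frac1{m-1}}u(t)\quad\text{is nondecreasing}.
\end{equation}
(For $\lambda>1$, compare $u$ with $\lambda u(\lambda^{m-1}t)$, the mild solution with datum $\lambda u_0$.)

Since $u$ is bounded, $u^m\in C([0,\infty);L^1(M))$. Summing the scheme and using that $\Delta$ is closed, we find for $0\le a<b$
\begin{equation}\label{integrated}
w:=\int_a^bu^m(r)\,dr\in D(\Delta),\qquad \Delta w=u(b)-u(a).
\end{equation}
Consequently
\begin{equation}\label{split}
w=P_sw+\int_0^sP_\sigma\big(u(a)-u(b)\big)\,d\sigma\qquad\text{for all }s>0.
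\end{equation}

\begin{lemma}\label{key}
Every mild solution satisfies, for all $t,s>0$,
\[
\|u(t)\|_\infty\le\max\Big\{2\|P_su(t)\|_\infty,\ \Big(\frac{2s}{(m-1)t}\Big)^{\frac1{m-1}}\Big\}.
\]
\end{lemma}

\begin{proof}
Let $L:=\|u(t)\|_\infty$, which is finite. By \eqref{BC},
\[
u(t)-u(t+\varepsilon)\le\Big(1-(1+\varepsilon/t)^{-\frac1{m-1}}\Big)u(t)\le\frac{\varepsilon L}{(m-1)t}.
\]
Insert this in \eqref{split} with $a=t$ and $b=t+\varepsilon$, divide by $\varepsilon$, and let $\varepsilon\to0$ in $L^1(M)$. We get
\[
u^m(t)\le P_su^m(t)+\frac{sL}{(m-1)t}\le L^{m-1}\|P_su(t)\|_\infty+\frac{sL}{(m-1)t}.
\]
The essential supremum of the left side is $L^m$, so one of the last two terms is at least $L^m/2$.
\end{proof}

\begin{lemma}\label{mild}
Every mild solution satisfies \eqref{dual}. If $u,v$ are mild solutions with $u_0\ge v_0$, then
\begin{equation}\label{contr}
\int_M(u(t)-v(t))\rho_x\dm\le\int_M(u_0-v_0)\rho_x\dm\qquad\text{for all } x\in M,\ t\ge0 .
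\end{equation}
\end{lemma}

\begin{proof}
Take $a=0$ and $b=t$ in \eqref{split}, and let $s\to\infty$. Since $\|P_sw\|_\infty\le C\|w\|_1/F(\sqrt s)\to0$, we obtain \eqref{dual}. Next let $W:=\int_0^t(u^m-v^m)\,dr\ge0$. By \eqref{integrated} and Lemma \ref{weight}(i), the left side of \eqref{contr} minus the right side is
\[
\int_M\rho_x\Delta W\dm=\lim_{s\to0}\frac1s\int_M(P_s\rho_x-\rho_x)W\dm\le0 .\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{proofs}

\begin{proof}[Proof of existence in Theorem \ref{exist}]
Let $u^{(k)}$ be the mild solution with datum $u_0^{(k)}:=\min\{u_0,k\}\mathbf 1_{B_k(o)}$. The sequence $u^{(k)}$ is nondecreasing. Since $u_0^{(k)}\to u_0$ in $X$, it is Cauchy in $X$, uniformly in $t$, by \eqref{contr}. Its limit $\underline u$ thus belongs to $C([0,\infty);X)$, and satisfies \eqref{dual} by monotone convergence.
\end{proof}

We now prove the smoothing estimates for $u=\underline u$. Section \ref{uniq} shows, without using them, that every WDS equals $\underline u$.

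\begin{proof}[Proof of Theorem \ref{L1}]
By \eqref{LY}, $\|P_{R^2}u^{(k)}(t)\|_\infty\le C(n)A/F(R)$. Apply Lemma \ref{key} with $s=R^2$ and let $k\to\infty$. This gives \eqref{master}.

If $tA^{m-1}\ge K$, take $R=\theta^{-1}(t^{\frac1{m-1}}A)$. Then
\[
\frac A{F(R)}=\Big(\frac{h(R)}t\Big)^{\frac1{m-1}}\ge\Big(\frac{R^2}t\Big)^{\frac1{m-1}},
\]
and \eqref{long} follows. If $tA^{m-1}\le K$, take $R=(tA^{m-1}/K)^{\frac1{n(m-1)+2}}\le1$. Since $F(R)\ge\alpha R^n$, both terms in \eqref{master} are bounded by the right side of \eqref{short}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{L1G}]
By Lemma \ref{weight}(i) and \eqref{contr} with $v=0$, for every $x\in M$,
\[
P_su^{(k)}(t)(x)\le C\kappa(s)\int_Mu^{(k)}(t)\rho_x\dm\le C\kappa(s)\int_Mu_0\rho_x\dm\le C\kappa(s)N .
\]
Applying Lemma \ref{key} and letting $k\to\infty$, we get
\[
\|u(t)\|_\infty\le C\max\big\{\kappa(s)N,\ (s/t)^{\frac1{m-1}}\big\}\qquad\text{for all }t,s>0.
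\]
If $tN^{m-1}\ge1$, take $s=(tN^{m-1})^{\frac1m}$. Otherwise take $s=(tN^{m-1})^{\frac2{n(m-1)+2}}$. In each case the two terms coincide, and we obtain \eqref{longG} and \eqref{shortG} respectively.
\end{proof}

\begin{remark}
For mild solutions, the proof of \eqref{master} does not use \eqref{A2}. It therefore applies to parabolic manifolds as well.
\end{remark}

\section{Uniqueness of weak dual solutions}\label{uniq}

We use a one-sided version of the $H^{-1}$ method of Brezis \cite{Br}. The difference of two solutions is not known to have finite energy. We therefore measure only its failure to be nonpositive, by means of partial balayage (see \cite{GS}).

For $\varphi,\eta\ge0$ set
\[
\langle\varphi,\eta\rangle:=\int_M\varphi\,\GG\eta\dm=\int_0^\infty\!\!\int_MP_{s/2}\varphi\;P_{s/2}\eta\dm\,ds .
\]
This extends to an inner product on the functions $g$ of \emph{finite energy}, meaning $\langle|g|,|g|\rangle<\infty$. It is definite because $\langle g,-\Delta\eta\rangle=\int_Mg\eta\dm$ for $\eta\in C_c^\infty(M)$. We also need the classical \emph{domination principle} \cite[Chapter IX]{Me}: if $\varphi,\eta\ge0$ and $\GG\varphi\le\GG\eta$ a.e.\ on $\{\varphi>0\}$, then $\GG\varphi\le\GG\eta$ on $M$. We write $z_\pm:=\max\{\pm z,0\}$.

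\begin{lemma}\label{bal}
Let $z\in X$ satisfy $\GG z_+\le C\rho$. There is a function $g$ of finite energy such that
\[
z\le g\le z_+,\qquad \GG g\ge0,\qquad \GG|g|\le2\,\GG z_+,\qquad \langle g,g\rangle=\int_Mz\,\GG g\dm .
\]
\end{lemma}

\begin{proof}
Note that $z_+$ has finite energy. Consider $J(\xi):=\frac12\langle\xi,\xi\rangle-\langle\xi,z_+\rangle$ on the set $\{0\le\xi\le z_-\}$, which is convex and weakly compact in $X$. The first term is convex, and lower semicontinuous by Fatou's lemma. The second is linear and continuous on $X$. So $J$ has a minimizer $\xi$, which has finite energy because $J(\xi)\le J(0)$.

Put $g:=z_+-\xi$ and $\psi:=\GG g$. Differentiating $J$ along segments gives
\[
\int_M(\xi'-\xi)\psi\dm\le0\qquad\text{for every $\xi'$ of finite energy with } 0\le\xi'\le z_- .
\]
The choice $\xi'=\xi\mathbf 1_{\{\psi\ge0\}}$ shows that $\psi\ge0$ a.e.\ on $\{\xi>0\}$. By the domination principle $\GG\xi\le\GG z_+$ on $M$, whence $\psi\ge0$ and $\GG|g|\le2\,\GG z_+$. Now choose $\xi'=\max\{\xi,\min\{z_-,j\}\mathbf 1_{B_j(o)}\}$ and let $j\to\infty$. This gives $(z_--\xi)\psi=0$ a.e., that is, $g\psi=z\psi$.
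\end{proof}

\begin{proposition}\label{comp}
Let $u$ be a WDS, and let $v$ be a mild solution whose datum $v_0\in L^\infty_c(M)$ satisfies $0\le v_0\le u_0$. Then $v(t)\le u(t)$ for all $t>0$.
\end{proposition}

\begin{proof}
By \eqref{dual}, \eqref{BC} and Lemma \ref{weight}(ii),
\begin{equation}\label{vb}
\GG v(t)\le\GG v_0\le C\rho,\qquad (m-1)\,t\,v^m(t)\le\int_t^\infty v^m(r)\,dr\le\GG v_0\le C\rho .
\end{equation}
Let $z:=v-u$ and $q:=v^m-u^m$; these have the same sign. Since $z_+\le v$, Lemma \ref{bal} applies to each $z(t)$ and gives functions $g(t)$ with $\GG|g(t)|\le C\rho$. Put $\psi(t):=\GG g(t)$ and $E(t):=\langle g(t),g(t)\rangle$. As $z(0)\le0$ and $z$ is continuous in $X$,
\begin{equation}\label{E0}
E(t)=\int_Mz(t)\psi(t)\dm\le C\|z(t)_+\|_X\to0\qquad\text{as }t\to0 .
\end{equation}

We claim that $E$ is nonincreasing. Let $0<a<b$. Since $z(a)\le g(a)$ and $\psi(b)\ge0$, we have $2\int_Mz(a)\psi(b)\dm\le2\langle g(a),g(b)\rangle\le E(a)+E(b)$. Hence, by \eqref{dual},
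\[
E(b)-E(a)\le2\int_M\big(z(b)-z(a)\big)\psi(b)\dm=-2\int_a^b\!\!\int_Mg(b)\,q(r)\dm\,dr .
\]
Fubini's theorem applies here because $\GG|g(b)|\le C\rho$ and $\int_a^b|q|\,dr\le\GG(u_0+v_0)$. Sum this inequality over a partition of an interval $[\tau,T]\subset(0,\infty)$, and let $\bar r$ be the right endpoint of the subinterval containing $r$. As $g$ lies between $0$ and $z$,
\begin{equation}\label{sum}
E(T)-E(\tau)\le2\int_\tau^T\!\!\int_M\big(z(\bar r)_-\,q(r)_++z(\bar r)_+\,q(r)_-\big)\dm\,dr .
\end{equation}

Let the mesh tend to zero. Then $e(r):=|z(\bar r)-z(r)|$ tends to zero in $X$ uniformly in $r$, and so a.e.\ in $M\times(\tau,T)$ along a subsequence. Since $z(r)$ and $q(r)$ have the same sign, \eqref{vb} and \eqref{BC} give
\[
z(\bar r)_-\,q(r)_+\le\frac C\tau\,e(r)\rho,\qquad
z(\bar r)_+\,q(r)_-\le\min\big\{e(r),\,(T/\tau)^{\frac1{m-1}}v(T)\big\}\,u^m(r).
\]
The integral of the first term tends to zero. So does that of the second, by dominated convergence, since
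\[
\int_\tau^T\!\!\int_Mv(T)\,u^m(r)\dm\,dr\le\langle v(T),u_0\rangle\le C\|u_0\|_X<\infty .
\]
Thus \eqref{sum} yields $E(T)\le E(\tau)$, as claimed. By \eqref{E0}, $E\equiv0$. Hence $z(t)\le g(t)=0$.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{exist}]
Let $u$ be any WDS. Proposition \ref{comp} with $v=u^{(k)}$ gives $u\ge\underline u$. Subtracting the identities \eqref{dual} for $u$ and $\underline u$, we get
\[
\GG\big(u(t)-\underline u(t)\big)+\int_0^t(u^m-\underline u^m)\,dr=0 .
\]
Both terms are nonnegative, so $u=\underline u$.
\end{proof}

This completes the proofs of Theorems \ref{exist}, \ref{L1} and \ref{L1G}.

\section{Applications and optimality}\label{opt}

Suppose that $F(R)\ge cR^\lambda(\log R)^\sigma$ for large $R$, where $\lambda>0$ and $\sigma\in\mathbb R$, and put $D:=\lambda(m-1)+2$. Choosing $R^D=tA^{m-1}[\log(tA^{m-1})]^{-\sigma(m-1)}$ in \eqref{master}, we get
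\[
\|u(t)\|_\infty\le C\,t^{-\frac\lambda D}A^{\frac2D}\big[\log(tA^{m-1})\big]^{-\frac{2\sigma}D}\qquad\text{for large } tA^{m-1},
\]
whatever the function $f$. When $f(R)=R(\log R)^\delta$ with $\delta>1$, the explicit bound deduced from \eqref{long} in \cite{GMP} is larger by a factor of order $[\log(tA^{m-1})]^{\lambda/D}$. No further improvement of \eqref{master} is possible.

\begin{proposition}
Given $A>0$, define $R(t)$ by $R(t)^2F(R(t))^{m-1}=tA^{m-1}$. Then, with constants depending only on $n$ and $m$,
\[
\sup\big\{\|u(t)\|_\infty:\ u \text{ is a WDS},\ \|u_0\|_1=A\big\}\asymp\frac A{F(R(t))}\qquad\text{for all }t>0.
\]
\end{proposition}

\begin{proof}
The upper bound is \eqref{master} with $R=R(t)$. It can be written as $\|u(t)\|_\infty^{m-1}\le CR(t)^2/t$. Since $F(R)/R^n$ is nonincreasing, $R(r)\le(r/t)^{\frac1{n(m-1)+2}}R(t)$ for $r\le t$. Therefore
\[
\int_0^t\|u(r)\|_\infty^{m-1}\,dr\le Cs,\qquad\text{where } s:=R(t)^2 .
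\]
Let $u$ be a mild solution, fix $x\in M$, and put $y(r):=P_su(r)(x)$. By \eqref{integrated} and the monotonicity in \eqref{LY}, for $a<b$,
\[
y(b)-y(a)=\partial_sP_sw(x)\ge-\frac n{2s}P_sw(x)\ge-\frac n{2s}\int_a^b\|u(r)\|_\infty^{m-1}y(r)\,dr .
\]
Gronwall's lemma gives $\|u(t)\|_\infty\ge y(t)\ge c\,y(0)$. As $u_0$ concentrates at $x$, $y(0)$ tends to $Ap_s(x,x)$. The lower bound of \cite{LY} states that $p_s(x,x)\ge c(n)/\Vol(B_{\sqrt s}(x))$. Taking the supremum over $x$ concludes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} P. B\'enilan, M.~G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in: Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{BBGM} E. Berchio, M. Bonforte, G. Grillo, M. Muratori, \emph{The fractional porous medium equation on noncompact Riemannian manifolds}, Math. Ann. 389 (2024); arXiv:2109.10732.

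\bibitem{BE} M. Bonforte, J. Endal, \emph{Nonlocal nonlinear diffusion equations. Smoothing effects, Green functions, and functional inequalities}, J. Funct. Anal. 284 (2023); arXiv:2205.06850.

\bibitem{BV} M. Bonforte, J.~L. V\'azquez, \emph{A priori estimates for fractional nonlinear degenerate diffusion equations on bounded domains}, Arch. Ration. Mech. Anal. 218 (2015), 317--362.

\bibitem{Br} H. Brezis, \emph{Monotonicity methods in Hilbert spaces and some applications to nonlinear partial differential equations}, in: Contributions to Nonlinear Functional Analysis, Academic Press, 1971, 101--156.

\bibitem{BS} H. Brezis, W.~A. Strauss, \emph{Semi-linear second-order elliptic equations in $L^1$}, J. Math. Soc. Japan 25 (1973), 565--590.

\bibitem{CL} M.~G. Crandall, T.~M. Liggett, \emph{Generation of semi-groups of nonlinear transformations on general Banach spaces}, Amer. J. Math. 93 (1971), 265--298.

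\bibitem{CP} M.~G. Crandall, M. Pierre, \emph{Regularizing effects for $u_t+A\varphi(u)=0$ in $L^1$}, J. Funct. Anal. 45 (1982), 194--212.

\bibitem{CGM} D.-E. von Criegern, G. Grillo, D.~D. Monticelli, \emph{Fractional porous medium equation on manifolds with nonnegative Ricci curvature: existence of solutions and smoothing effects via potential methods}, arXiv:2609.12954.

\bibitem{Gri} A. Grigor'yan, \emph{Heat Kernel and Analysis on Manifolds}, AMS/IP Stud. Adv. Math. 47, 2009.

\bibitem{GSS} A. Grigor'yan, J. Sun, P. S\"urig, \emph{Sharp long distance upper bounds for solutions of Leibenson's equation on Riemannian manifolds}, arXiv:2603.27791.

\bibitem{GMP} G. Grillo, D.~D. Monticelli, F. Punzo, \emph{The porous medium equation on noncompact manifolds with nonnegative Ricci curvature: a Green function approach}, arXiv:2402.18706.

\bibitem{GS} B. Gustafsson, M. Sakai, \emph{Properties of some balayage operators, with applications to quadrature domains and moving boundary problems}, Nonlinear Anal. 22 (1994), 1221--1245.

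\bibitem{LY} P. Li, S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem{Me} P.-A. Meyer, \emph{Probability and Potentials}, Blaisdell, 1966.

\bibitem{VSC} N.~Th. Varopoulos, L. Saloff-Coste, T. Coulhon, \emph{Analysis and Geometry on Groups}, Cambridge Univ. Press, 1992.

\bibitem{V} J.~L. V\'azquez, \emph{The Porous Medium Equation. Mathematical Theory}, Oxford Univ. Press, 2007.

\end{thebibliography}

\end{document}
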